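\documentclass{cimento}

\usepackage{amsmath}
\usepackage{bm}

\title{TMDs, color channels and the limits of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\PACSes{\PACSit{12.38.-t}{Quantum Chromodynamics}
\PACSit{13.88.+e}{Polarization in interactions and scattering}
\PACSit{12.39.St}{Factorization}}
\begin{document}

\maketitle

\begin{abstract}
We label transverse momentum dependent distributions (TMDs) by the color representation of the two colliding partons. This gives all the relations of sign-change type, for hard processes of any multiplicity. With positivity and a cutoff on transverse moments, it also gives a lower bound on the process dependence of the unpolarized TMD in terms of the Sivers function. Finally, we show that the Rogers-Mulders counterexample to generalized factorization does factorize, channel by channel, at the order at which it was found.
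\end{abstract}

\section*{Introduction}

The transverse motion of a parton cannot be separated from its rescattering in the color field of the hadron it leaves. TMDs record this rescattering in their gauge links, and so depend on the process. The best known consequence is that the Sivers and Boer-Mulders functions have opposite signs in semi-inclusive deep inelastic scattering (SIDIS) and in the Drell-Yan (DY) process, while the other six quark TMDs are unchanged~\cite{Collins}. With color in both the initial and the final state the links contain Wilson loops~\cite{BMP,BM}, universality fails~\cite{CQ}, and color entanglement has been taken to exclude even a generalized factorization~\cite{RM}. This is the picture reviewed in Ref.~\cite{DAlesio}.

Later work has refined it in three directions. The links have been organized through transverse moments~\cite{BMM} and, for unpolarized gluons, reduced to ten operators~\cite{BKK}. Those of gluon-gluon scattering have recently been decomposed into irreducible representations and found to obey a sum rule for three colors~\cite{CKS}. The process dependence of the width of the unpolarized quark TMD has been expressed through two matrix elements, whose size was left open~\cite{BBM}. The entangled contribution to the double Sivers asymmetry has been computed in the model of Ref.~\cite{RM}, where it gives a factor $1+4/(N_c^2-1)$~\cite{Zhou}.

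Here we go further in each direction.
$i)$ We extend the sign change to a crossing rule for all color channels and all polarizations. Every T-even (T-odd) quark TMD then exists in six (five) independent versions, and every T-even (T-odd) gluon TMD in twelve (ten).
$ii)$ We show that a nonzero Sivers moment \emph{forces} the unpolarized TMD to be non-universal, by at least a calculable amount.
$iii)$ We write the entangled term of Refs.~\cite{RM,Zhou} as a product of gauge invariant TMDs, one for each hadron.

Irreducible color bases are familiar from soft gluon resummation~\cite{KOS}, and were applied to gluon TMDs in Ref.~\cite{CKS}. To our knowledge the three results above are new.

\section{Which TMDs can a hard process probe?}
\label{sec:links}

Let a parton $a$, from a nucleon of mass $M$, momentum $P$ and spin $S$, scatter off a partner $b$ into any number of particles. We use the same letters for the $SU(3)$ representations, so that $b=1,3,\bar3$ or $8$. We write $D_R(U)$ for the matrix of $U$ in the representation $R$, and $d_R$ for its dimension. Up to the usual normalization the correlator is
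\begin{equation}\label{eq:corr}
\Phi^{[L]}(x,\bm k_\perp,S)=\int\frac{dz^-d^2z_\perp}{(2\pi)^3}\,e^{ik\cdot z}\,
\langle P,S|\,\phi^\dagger(0)\,L\,\phi(z)\,|P,S\rangle\Big|_{z^+=0},
\end{equation}
with open spin indices. The field $\phi$ stands for the good components of the quark field, or for $F^{+j}$. Antiquarks follow by charge conjugation.

As in Refs.~\cite{BMP,BMM,BKK,BBM}, we work with unsubtracted operators, in which the entries of the Wilson lines commute with each other and with $\phi$. Any regulator is understood to respect this property and the symmetries of QCD. These operators enter cross sections at lowest order in dilute-dense collisions~\cite{DMXY,CS}. Our first two results concern the operators themselves and assume no factorization theorem.

Let $U^\pm$ be the future and past pointing staples from $z$ to $0$, and $\mathcal M$ the hard amplitude, a map from the color space $a\otimes b$ to the final one, $f$. The rule of Ref.~\cite{BMP} assigns $U^+$ to each outgoing parton and $U^{-\dagger}$ to the partner:
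\begin{equation}\label{eq:rule}
L\propto{\rm Tr}_b\big[\mathcal M^\dagger D_f(U^+)\,\mathcal M\,\big(1\otimes D_b(U^-)^\dagger\big)\big],
\end{equation}
normalized to $L=1$ for $U^\pm=1$. Color conservation, $D_f(U)\mathcal M=\mathcal M\,(D_a(U)\otimes D_b(U))$, removes the final state from this expression. With $H=\mathcal M^\dagger\mathcal M$ and the loop $W=U^+U^{-\dagger}$,
\begin{equation}\label{eq:K}
L=K(W)\,D_a(U^+),\qquad K(W)=\frac{d_a}{{\rm Tr}\,H}\,{\rm Tr}_b\big[H\,(1\otimes D_b(W))\big].
\end{equation}

By Schur's lemma $H$ is a linear combination of products $C^\dagger C'$, where $C$ and $C'$ are Clebsch-Gordan maps from $a\otimes b$ to one irreducible representation $R$. We call the pair $(b,R)$ a \emph{channel}. Moving the index of $b$ to the other side turns $C$ into an embedding $c$ of $a$ in $R\otimes\bar b$, which we normalize by $c^\dagger c=1$. Every link is then a linear combination of
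\begin{equation}\label{eq:channel}
L^{(b,R)}_{cc'}=c^\dagger\big[D_R(U^+)\otimes D_{\bar b}(U^-)\big]c' .
\end{equation}
The color of the parton splits into a part $R$ transported through the future and a part $\bar b$ transported through the past.

For a gluon we have $8\otimes1=8$, $8\otimes3=3+\bar6+15$, its conjugate, and $8\otimes8=1+8+8+10+\overline{10}+27$. The embedding is unique except in the channel $(8,8)$, which has an antisymmetric one, $c_f$, and a symmetric one, $c_d$, and hence four links. This makes 15 gluon links.

For a quark there are eight channels, each with a unique embedding. Thus $K=\sum_Rp_RK_R$, with weights $p_R={\rm Tr}(HP_R)/{\rm Tr}H$, where $P_R$ is the projector on $R$. For unpolarized scattering $H\ge0$ and the $p_R$ are probabilities.

The $K_R$ are listed in Table~\ref{tab}, with $w={\rm tr}\,W$. For $b=3,\bar3$ they follow at once from the projectors. For $b=8$ we insert $P_3$, $1$ and $2T_a\cdot T_b$ in the partial trace of Eq.~(\ref{eq:K}). The last operator has eigenvalues $-3,-1,1$ on $3,\bar6,15$. The Fierz identity gives
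\begin{align}
8K_3&=3wW^\dagger-1,\nonumber\\
K_3+2K_{\bar6}+5K_{15}&=|w|^2-1,\\
-3K_3-2K_{\bar6}+5K_{15}&=w^*W-wW^\dagger,\nonumber
\end{align}
whose solution is the one in the table.

\begin{table}
\caption{The quark channels. The coefficients $\alpha,\beta$ enter Eq.~(\ref{eq:width}) and $n$ enters Eq.~(\ref{eq:bound}).}
\label{tab}
\begin{tabular}{cclccc}
\hline
$b$&$R$&$K_R(W)$&$\alpha$&$\beta$&$n$\\
\hline
$1$&$3$&$1$ (SIDIS)&$0$&$0$&$0$\\
$\bar3$&$1$&$W^\dagger$ (DY)&$0$&$0$&$0$\\
$\bar3$&$8$&$(3w^*-W^\dagger)/8$&$3/8$&$0$&$6$\\
$3$&$\bar3$&$(w-W)/2$&$1/2$&$-1$&no bound\\
$3$&$6$&$(w+W)/4$&$1/4$&$1/2$&$8$\\
$8$&$3$&$(3wW^\dagger-1)/8$&$3/8$&$0$&$6$\\
$8$&$\bar6$&$(2|w|^2-2w^*W-wW^\dagger-1)/8$&$9/8$&$-3/2$&$3$\\
$8$&$15$&$(4|w|^2+4w^*W-wW^\dagger-5)/40$&$27/40$&$3/5$&$78/5$\\
\hline
\end{tabular}
\end{table}

\section{Universality and color crossing}
\label{sec:cross}

Let $f$ be any leading-twist TMD, with $\eta=+1$ if it is T-even and $\eta=-1$ if it is T-odd. Our first result is that, \emph{at every $x$ and $k_\perp$, time reversal crosses the incoming and outgoing representations,}
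\begin{equation}\label{eq:cross}
f^{(b,R)}=\eta\,f^{(\bar R,\bar b)},
\end{equation}
\emph{whenever the embedding is unique. In the gluon channel $(8,8)$ one has instead}
\begin{equation}\label{eq:cross88}
f_{ff}=\eta\,f_{ff},\qquad f_{dd}=\eta\,f_{dd},\qquad f_{fd}=-\eta\,f_{df}.
\end{equation}
\emph{No other linear relation follows from the color algebra and time reversal.}

To derive it, we build all representations from tensors of $3$ and $\bar3$ with real coefficients, so that the embeddings can be chosen real. The antiunitary operator $PT$ then replaces each Wilson line by the line along the path reflected through the origin, and leaves $c$ and $c'$ unchanged. It turns the operator in Eq.~(\ref{eq:corr}) into
\[
\phi^\dagger(0)\,c^\dagger\big[D_R(U^-_{0,-z})\otimes D_{\bar b}(U^+_{0,-z})\big]c'\,\phi(-z).
\]
Antiunitarity also conjugates the matrix element. Taking the Hermitian conjugate and translating by $z$, we recover Eq.~(\ref{eq:corr}) with the link
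\begin{equation}
\tau L^{(b,R)}_{cc'}=c'^\dagger\big[D_R(U^-)\otimes D_{\bar b}(U^+)\big]c=L^{(\bar R,\bar b)}_{\pi c',\pi c},
\end{equation}
where $\pi$ exchanges the two tensor factors. The spin indices transform exactly as for a single staple~\cite{Collins,BoerMP}, which is what defines $\eta$. Hence $f^{[L]}=\eta f^{[\tau L]}$. A unique embedding is fixed up to a sign, which cancels, and this gives Eq.~(\ref{eq:cross}). Since $\pi c_f=-c_f$ and $\pi c_d=c_d$, we also obtain Eq.~(\ref{eq:cross88}).

It remains to prove completeness. The function $f^{[L]}$ depends only on $L+\eta\tau L$, and we call a set of TMDs independent if these operators are linearly independent as functions of $(U^+,U^-)$. Different channels in Eq.~(\ref{eq:channel}) involve inequivalent irreducible representations of $SU(3)\times SU(3)$, so they are independent by Schur orthogonality. Within one channel the matrices $D_R\otimes D_{\bar b}$ span all matrices, by Burnside's theorem. Replacing them by $c_1c_2^\dagger$, for orthonormal embeddings $c_1,c_2$, isolates each pair $(c,c')$. The links~(\ref{eq:channel}) are therefore independent, and $\tau$ permutes them up to signs. The only relations are those within its orbits, as claimed.

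Equation~(\ref{eq:cross}) relates two physical channels only if $R$ is itself $1$, $3$, $\bar3$ or $8$. For quarks this leaves
\begin{equation}\label{eq:quark}
f^{(1,3)}=\eta f^{(\bar3,1)},\qquad f^{(8,3)}=\eta f^{(\bar3,8)},\qquad f^{(3,\bar3)}=\eta f^{(3,\bar3)},
\end{equation}
while the three channels with $R=6,\bar6,15$ are unconstrained. There are thus $2+1+3=6$ independent versions of a T-even quark TMD and $2+3=5$ of a T-odd one, whatever the number of jets.

The first relation in Eq.~(\ref{eq:quark}) is that of Ref.~\cite{Collins}. The second connects $qg\to q\gamma$ with $q\bar q\to g\gamma$, and is implicit in Refs.~\cite{BM,photon}. The third is special to three colors. It says that \emph{the Sivers and Boer-Mulders functions vanish identically when two quarks collide in the antitriplet state}. For any process initiated by two quarks, therefore,
\begin{equation}\label{eq:qq}
f_{1T}^\perp(x,k_\perp)=p_6\,f_{1T}^{\perp(3,6)}(x,k_\perp),
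\end{equation}
and likewise for $h_1^\perp$. Rescaling one function by a color factor, in general valid only for first moments, is exact at all $k_\perp$ within this class of processes.

\subsection{Universality breaking in the unpolarized TMD}
\label{sec:width}

Perturbative examples show that the unpolarized quark TMD can depend on the process~\cite{CQ}, but they do not say how large the effect must be in a nucleon. We consider the width $\langle k_\perp^2\rangle=\int d^2k_\perp\,k_\perp^2f_1(x,k_\perp)/f_1(x)$ for a given flavor and $x$, and the SIDIS moments $f^{(1)}=\int d^2k_\perp\,(k_\perp^2/2M^2)f$.

Transverse moments need a cutoff, as in Ref.~\cite{BBM}. In this subsection we \emph{assume} a cutoff that makes the fields twice differentiable in the transverse plane and keeps the norm of states positive. The result then has the status of the usual positivity bounds~\cite{BBHM}, which also refer to unsubtracted operators.

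Let $\alpha$ and $\beta$ be the averages of the entries of Table~\ref{tab} with the weights $p_R$, and let $n=\min(16\alpha+8\beta,\,24\alpha+16\beta)$. Our second result is that, \emph{if $n\ge0$ and $|g_1|<f_1$,}
\begin{equation}\label{eq:bound}
\langle k_\perp^2\rangle-\langle k_\perp^2\rangle_{\rm DY}\ \ge\ n\,M^2\,
\frac{\max\Big\{\big[f_{1T}^{\perp(1)}(x)\big]^2,\ \big[h_1^{\perp(1)}(x)\big]^2\Big\}}{f_1(x)^2-g_1(x)^2}.
\end{equation}
\emph{In particular $n=6$ for both subprocesses of photon-jet production, and $n\ge3$ for every process in which the quark scatters off a gluon.}

The last statement follows from the table, because $n$ is a concave function of the $p_R$. For $q\bar q$ processes $n=6p_8$. For $qq$ processes $n=\min(8p_6,18p_6-4)$, which equals 2 for one-gluon exchange between different flavors, where $p_6=1/3$. As an illustration, a Sivers shift $M|f_{1T}^{\perp(1)}|/f_1$ of $0.1$~GeV would require the photon-jet width to exceed the DY one by at least $0.06$~GeV$^2$.

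The derivation has three steps. The first recovers, for our channels, the two matrix elements of Ref.~\cite{BBM}. The last is a Cauchy-Schwarz argument, of the kind used in Ref.~\cite{ST} for the asymmetry $A_2$.

$i)$ \emph{Moments.} We choose a gauge in which the transverse links at infinity are trivial. Let $\chi(y)=[+\infty,y]\,\phi(y)$, and let $V(\bm y_\perp)=[+\infty,-\infty]$ be the complete light-like Wilson line. The operator in Eq.~(\ref{eq:corr}) becomes $\chi^\dagger(0)K(e^{i\theta})\chi(z)$, where
\[
e^{i\theta}=V(\bm z_\perp)V^\dagger(\bm 0),\qquad\theta=z_1Q_1+z_2Q_2+O(z_\perp^2).
\]
The matrices $\theta$ and $Q_j$ are Hermitian and traceless, and $Q_j$ is the gluonic pole operator. Each $K$ in the table expands as
\begin{equation}
K=1+i\mu\theta-\tfrac12\big(\alpha\,{\rm tr}\,\theta^2+\nu\,\theta^2\big)+O(\theta^3).
\end{equation}
Denote by $\langle O\rangle$ the collinear matrix element of $\chi^\dagger O\chi$ divided by $f_1(x)$, and set $Q^2=Q_1^2+Q_2^2$. Transverse moments are derivatives at $\bm z_\perp=0$, so
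\begin{align}
\langle k_j\rangle-\langle k_j\rangle_{\rm SIDIS}&=\mu\langle Q_j\rangle,\label{eq:first}\\
\langle k_\perp^2\rangle-\langle k_\perp^2\rangle_{\rm SIDIS}&=\mu Z+\alpha\langle{\rm tr}\,Q^2\rangle+\nu\langle Q^2\rangle .\nonumber
\end{align}
The first line holds for any polarization. In the second, $Z$ collects the terms linear in $\theta$ and does not depend on $K$.

For DY, $(\mu,\alpha,\nu)=(-1,0,1)$, and the width equals that of SIDIS by Eq.~(\ref{eq:quark}). Hence $Z=\langle Q^2\rangle$ and, with $\beta=\mu+\nu$,
\begin{equation}\label{eq:width}
\langle k_\perp^2\rangle-\langle k_\perp^2\rangle_{\rm DY}=\langle B\rangle,\qquad B=\alpha\,{\rm tr}\,Q^2+\beta\,Q^2 .
\end{equation}
The pair $(\alpha,\beta)$ is $(0,2)$ for $W$, $(0,0)$ for $W^\dagger$, and $(1/3,0)$ for $w/3$ and $w^*/3$. It is additive in the products that occur, because $w/3=1+O(\theta^2)$. This gives the entries of the table.

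$ii)$ \emph{A matrix inequality.} Put $Y=Q_1+iQ_2$, so that ${\rm tr}\,Q^2={\rm tr}\,Y^\dagger Y$ and $2Q^2=Y^\dagger Y+YY^\dagger$. The entries of the $Q_j$ commute and can be diagonalized together. We may therefore treat $Y$ as a numerical traceless $3\times3$ matrix.

Take a unit vector $e$ as first basis vector, and let $A_>$ and $A_<$ be the larger and the smaller of $|Ye|^2$ and $|Y^\dagger e|^2$. The first row and column of $Y$ contribute $A_>+A_<-|Y_{11}|^2$ to ${\rm tr}\,Y^\dagger Y$. The remaining $2\times2$ block has trace $-Y_{11}$, so it contributes at least $|Y_{11}|^2/2$. Since $|Y_{11}|^2\le A_<$, we find ${\rm tr}\,Y^\dagger Y\ge A_>+A_</2$. As $\alpha\ge0$,
\[
e^\dagger Be\ \ge\ \big(\alpha+\tfrac12\beta\big)A_>+\tfrac12(\alpha+\beta)A_<\ \ge\ \frac n{16}\,A_> .
\]
The last step holds because the middle expression is linear in $A_<$ and $0\le A_<\le A_>$. For $n\ge0$ we conclude that
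\begin{equation}\label{eq:matrix}
B\ge\frac n{16}\,Y^\dagger Y\qquad{\rm and}\qquad B\ge\frac n{16}\,YY^\dagger .
\end{equation}

$iii)$ \emph{Spin.} Let $v_{\lambda\Lambda}$ be the part of $\chi_\lambda(0)|P,\Lambda\rangle$ with plus momentum $(1-x)P^+$, where $\lambda$ and $\Lambda$ are the quark and nucleon helicities. The $Q_j$ carry no plus momentum, so they act within this subspace. We normalize the states so that the unpolarized average is $\langle O\rangle=\sum_{\lambda\Lambda}(v_{\lambda\Lambda},Ov_{\lambda\Lambda})$. Then, with $\rho=g_1/f_1$,
\[
\|v_{++}\|^2=\|v_{--}\|^2=\tfrac14(1+\rho),\qquad\|v_{+-}\|^2=\|v_{-+}\|^2=\tfrac14(1-\rho).
\]
For a transverse nucleon spin the SIDIS shift is $\langle k_j\rangle=\kappa\,\varepsilon^{jk}S_T^k$, with $|\kappa|=M|f_{1T}^{\perp(1)}|/f_1$. The DY shift is opposite, so Eq.~(\ref{eq:first}) gives $\langle Q_j\rangle=2\kappa\,\varepsilon^{jk}S_T^k$. Inserting the spin density matrix and taking the coefficient of $S_T^1+iS_T^2$ in $\langle Y\rangle$, we obtain
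\[
|m_++m_-|=2|\kappa|,\qquad m_\lambda=(v_{\lambda+},Yv_{\lambda-}).
\]
The Cauchy-Schwarz inequality gives both $|m_\lambda|\le\|v_{\lambda+}\|\,\|Yv_{\lambda-}\|$ and $|m_\lambda|\le\|Y^\dagger v_{\lambda+}\|\,\|v_{\lambda-}\|$. We apply the first of the inequalities~(\ref{eq:matrix}) to $v_{\lambda-}$ and the second to $v_{\lambda+}$:
\begin{equation}\label{eq:CS}
\langle B\rangle\ \ge\ \frac n{16}\sum_\lambda|m_\lambda|^2\Big(\frac4{1+\rho}+\frac4{1-\rho}\Big)\ \ge\ \frac{n\,\kappa^2}{1-\rho^2}.
\end{equation}
This is the Sivers part of Eq.~(\ref{eq:bound}). Exchanging the roles of $\lambda$ and $\Lambda$ gives the Boer-Mulders part and completes the proof.

The constant $n$ cannot be improved from these ingredients. Take $Y=e^{i\varphi}Y_0$ with $\varphi$ uniformly distributed, $v_{\lambda+}\propto e^{i\varphi}e$ and $v_{\lambda-}\propto e'$, with orthogonal spectator states for the two values of $\lambda$. The choice $Y_0\propto{\rm diag}(2,-1,-1)$, $e=e'=e_1$ gives equality in Eq.~(\ref{eq:CS}) with the constant $24\alpha+16\beta$. The choice $Y_0\propto e_1e_2^\dagger$, $e=e_1$, $e'=e_2$ gives equality with $16\alpha+8\beta$.

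\subsection{Gluon TMDs and small $x$}
\label{sec:gluon}

For gluons, Eq.~(\ref{eq:cross}) pairs $(1,8)$ with $(8,1)$, the Weizs\"acker-Williams (WW) links, and $(3,3)$ with $(\bar3,\bar3)$, the dipole links. Seven channels are unconstrained. By Eq.~(\ref{eq:cross88}) the channel $(8,8)$ adds three T-even functions and one T-odd function. The totals are $2+7+3=12$ and $2+7+1=10$.

All T-odd gluon TMDs vanish when two gluons fuse into a pure $f$-type or a pure $d$-type octet. This extends to any number of rescatterings the cancellation found for color-octet quarkonium in Ref.~\cite{Yuan}.

Four of the twelve T-even structures are odd under charge conjugation of the link. Three are differences between conjugate channels, and the fourth is $f_{fd}-f_{df}$. Such terms are dropped in Ref.~\cite{BKK}. The other eight agree with the ten operators given there, once the equality of the two WW functions and the sum rule of Ref.~\cite{CKS} are used. Our counting shows that no further identity of this kind exists.

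The bound on the width also has a gluon version. For the link $K=w/3$, that of the distribution $\mathcal F^{(2)}_{qg}$ in forward dijet production~\cite{DMXY}, the excess over the WW width is $\langle B\rangle$ with $B={\rm tr}\,Y^\dagger Y/3$. Now $Y$ acts on the gluon by commutation. The B\"ottcher-Wenzel inequality~\cite{BW} states that $\|[Y,X]\|^2\le2\|Y\|^2\|X\|^2$ for complex matrices in the Frobenius norm. It gives Eq.~(\ref{eq:matrix}) with $n/16=1/6$. Step $iii)$ is unchanged, so the excess is at least $\frac83\kappa_g^2/(1-\rho_g^2)$, where $\kappa_g$ is the WW Sivers shift and $\rho_g=g_1^g/f_1^g$.

\subsection{Color entanglement in hadron-hadron processes}
\label{sec:ent}

We now let both hadrons, $A$ and $B$, carry transverse momentum, and keep $N_c$ arbitrary. In the model of Rogers and Mulders~\cite{RM} each hadron consists of a quark and a spectator. The two quarks, of different flavor, exchange a colorless boson, so that $H\propto1$ and $K=w/N_c$. There is a single color flow, and Ref.~\cite{RM} infers that a generalized factorization formula can have only one term. That term misses a part of the double Sivers asymmetry.

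A single color flow, however, contains two channels. They are the symmetric and antisymmetric states of the quark pair, with
\[
p_\pm=\frac{N_c\pm1}{2N_c},\qquad K_\pm=\frac{w\pm W}{N_c\pm1}.
\]
Our third result is that, \emph{with one gluon from each hadron, the double Sivers term of this model, entangled graphs included, is given by}
\begin{equation}\label{eq:fact}
d\sigma=\hat\sigma\sum_\pm p_\pm\,\Phi_A^{[K_\pm]}\otimes\Phi_B^{[K_\pm]}.
\end{equation}
Here $\hat\sigma$ is the Born hard factor and $\otimes$ the transverse momentum convolution.

To see this, set $E=W-w/N_c$, so that $K_\pm=w/N_c\pm E/(N_c\pm1)$. The mixed terms cancel in the sum, and Eq.~(\ref{eq:fact}) is identically
\begin{equation}\label{eq:two}
d\sigma=\hat\sigma\,\Big[\Phi_A^{[w/N_c]}\otimes\Phi_B^{[w/N_c]}+\frac1{N_c^2-1}\,\Phi_A^{[E]}\otimes\Phi_B^{[E]}\Big].
\end{equation}
The first term is the candidate of Ref.~\cite{RM}. The second needs at least one gluon from each hadron, because $E=0$ in the absence of gluons. It therefore leaves unchanged all contributions with gluons from one hadron only.

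We take the following graph results from Ref.~\cite{RM}; see also Ref.~\cite{Zhou}.
\begin{itemize}
\item Graphs in which each spectator gluon attaches to the outgoing quark of its own hadron give the first term of Eq.~(\ref{eq:two}).
\item Graphs with one crossed attachment, or in which the two gluons meet at a three-gluon vertex, vanish because ${\rm tr}\,t^r=0$.
\item In the remaining, entangled, graphs each gluon attaches to the incoming or outgoing quark of the other hadron. Their color factor is ${\rm tr}(t^rt^s)\,{\rm tr}(t^st^r)=(N_c^2-1)/4$. The two attachments of the gluon from $A$ add up to the eikonal factor
\begin{equation}\label{eq:eik}
\frac1{-l^++i\epsilon}+\frac1{l^++i\epsilon}=-2\pi i\,\delta(l^+),
\end{equation}
and those of the gluon from $B$ to the same factor with $l^-$ in place of $l^+$.
\end{itemize}

Now expand $\Phi_A^{[E]}$ to one gluon. The trace $w$ does not contribute. The loop $W$ consists, on each side of the cut, of a line from $-\infty$ to $+\infty$, whose eikonal factor is exactly Eq.~(\ref{eq:eik}). The spectator part of the graph is the same as in the cross section, and the color factor is ${\rm tr}(t^rt^r)=(N_c^2-1)/2$. The second term of Eq.~(\ref{eq:two}) thus has the same momentum integrals as the entangled graphs, with the color factor
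\[
\frac1{N_c^2-1}\Big(\frac{N_c^2-1}2\Big)^2=\frac{N_c^2-1}4 .
\]
The two agree, which proves Eq.~(\ref{eq:fact}) at this order.

As a check, the absorptive part of the SIDIS eikonal factor is half of Eq.~(\ref{eq:eik}), so at this order $f_{1T}^{\perp[E]}$ is twice the SIDIS Sivers function. Equation~(\ref{eq:two}) then multiplies the SIDIS-based asymmetry by $1+4/(N_c^2-1)$, the factor found in the twist-three calculation of Ref.~\cite{Zhou}. For $N_c=3$ the antitriplet term drops out by Eq.~(\ref{eq:quark}). The whole asymmetry is then $2/3$ times a \emph{single} product of two sextet Sivers functions.

The entanglement in this example therefore expresses only the fact that the two quarks collide in a common color channel. It does not exclude a generalized factorization summed over irreducible representations. We have not shown that Eq.~(\ref{eq:fact}) holds with more gluons or for other hard processes, and the entanglement effects reported for polarized proton-nucleus collisions~\cite{SZ} suggest that it may fail there.

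The sign change between SIDIS and DY is thus one member of a short and complete list of crossing relations, and its size sets a minimum for the non-universality of the unpolarized TMD. Two questions remain open: how the bound~(\ref{eq:bound}) is modified by soft subtraction and renormalization, and at which order factorization in color channels first breaks down, if it does.

\end{document}
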